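\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.15em,itemsep=0.15em,topsep=0.35em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[Values Assumed in Every Angle]
{Values Assumed in Every Angle by an Entire Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem of C.~R\'enyi, published in Hayman's collection of 1967, asks
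for a description of the set of values that an entire function assumes
infinitely often in every angle. We prove that the sets which occur are
exactly the countable intersections of plane domains. Each of them occurs
for a function of any prescribed order and, for any $\eps>0$, for a
function with $\log M(r,f)=O((\log r)^{2+\eps})$. The exponent $2$ is
sharp: if one function satisfies this estimate for all $\eps>0$, then its
set is empty or has countable complement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\Delta(z,r)$ is the open disc with centre $z$ and radius $r$,
a domain is a nonempty connected open set, and finite sets count as
countable. An angle is a set
$\{re^{i\theta}:r>0,\ \theta_1<\theta<\theta_2\}$ with
$0<\theta_2-\theta_1\leq2\pi$. For a nonconstant entire function $f$, put
$M(r,f)=\max_{|z|=r}|f(z)|$ and
\[
 D(f)=\{a\in\C: f-a\text{ has infinitely many zeros in every angle}\}.
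\]

In 1919, Julia showed that every transcendental entire function has a ray
such that, in each angle containing it, the function assumes all finite
values but at most one infinitely often \cite{Julia1919}. Such a ray is
called a Julia line. This theorem concerns one direction and nearly all
values. The set $D(f)$ records the values that are assumed near all
directions. It is empty for $e^z$, and it can be the whole plane. The
following question appears as Problem~2.5 in Hayman's collection
\cite{Hayman1967} and in its new edition \cite{HaymanLingham2019}.

\medskip
\noindent\textbf{R\'enyi's problem.}
What can be said about the set $D(f)$ of values that an entire function
$f$ assumes infinitely often in every angle?
\medskip

The closest earlier work known to us is that of Gol'dberg
\cite{Goldberg1968}; see \cite[Update~2.5]{HaymanLingham2019}. For a
bounded countable set $A$, he constructed an entire function with
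$A\subseteq D(f)\subseteq\overline A$. In particular, all finite sets
occur. A companion question of R\'enyi asks whether different Julia lines
can have different exceptional values. Toppila \cite{Toppila1970} and
Gol'dberg showed that they can
\cite[Problem~2.4 and Update~2.4]{HaymanLingham2019}. We are not aware of
an earlier characterization of the sets $D(f)$.

We solve R\'enyi's problem by giving such a characterization. It is purely
topological, and it is the same for all orders of growth.

\begin{theorem}\label{thm:main}
For a set $E\subseteq\C$, the following are equivalent.
\begin{enumerate}
\item $E=D(f)$ for some nonconstant entire function $f$.
\item $E$ is the intersection of countably many domains.
\item $\C\setminus E$ is the union of countably many compact sets, each of
which has connected complement.
\end{enumerate}
If these conditions hold, then $f$ can be chosen transcendental and of any
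prescribed order $\rho\in[0,+\infty]$. For $\rho=0$ and any given
$\eps>0$, it can be chosen so that
\begin{equation}\label{eq:growth}
 \log M(r,f)=O\bigl((\log r)^{2+\eps}\bigr)\qquad(r\to\infty).
\end{equation}
\end{theorem}

Thus every closed set and every domain is of the form $D(f)$. The set
$D(f)$ is always a $G_\delta$ set, but this condition is not sufficient.
Some open sets, and even some countable sets consisting of isolated
points, do not occur; see Remark~\ref{rem:carpet}.

The exponent $2$ in \eqref{eq:growth} is sharp, and we also determine what
happens at this exponent.

\begin{theorem}\label{thm:slow}
\leavevmode
\begin{enumerate}
\item If a transcendental entire function $f$ satisfies \eqref{eq:growth}
for every $\eps>0$, then $D(f)$ is empty or $\C\setminus D(f)$ is
countable.
\item Let $E\subseteq\C$ have countable complement, and let
$\varphi(r)\to+\infty$ as $r\to\infty$. Then $E=D(f)$ for a transcendental
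entire function with $\log M(r,f)=O(\varphi(r)(\log r)^2)$.
\item If a transcendental entire function satisfies
$\log M(r,f)=O((\log r)^2)$, then $D(f)=\varnothing$ or $D(f)=\C$.
\end{enumerate}
\end{theorem}

Part (iii) follows quickly from a theorem of Hayman \cite{Hayman1960}. It
is included to show that the factor $\varphi$ in (ii) is needed.

The functions in both theorems are limits of polynomials.
Section~\ref{sec:polynomials} provides factors that reduce a given
polynomial to moderate size in a remote part of a thin angle, while
keeping it large away from that angle. In
Section~\ref{sec:approximation}, these factors are adjusted so that the
product covers a given disc and omits a given compact set. We iterate this
operation in Section~\ref{sec:main} to obtain Theorem~\ref{thm:main}.
Section~\ref{sec:slow} contains the proof of Theorem~\ref{thm:slow}.

\section{Construction of the polynomials}\label{sec:polynomials}

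Write $S(t)=\{z\ne0:|\arg z|<t\}$. Fix $0<\delta<\pi/4$ and put
\begin{equation}\label{eq:constants}
 \omega=e^{i\delta},\qquad
 \kappa=\frac{\pi}{2\delta},\qquad
 \sigma=\frac{\pi}{2\pi-2\delta},\qquad
 \alpha=\frac{\kappa+\sigma}{\kappa-\sigma}=\frac{\pi}{\pi-2\delta}.
\end{equation}
The rays through $\omega$ and $\overline\omega$ divide the plane into the
angle $S(\delta)$, of opening $\pi/\kappa$, and an exterior angle of
opening $\pi/\sigma$. Note that $1/2<\sigma<1$ and $\kappa>2$. Let
\[
 X=\overline{S(\delta/4)},\qquad
 Y=\C\setminus S(2\delta),\qquad
 w(z)=|z|^\kappa+|z|^{-\kappa},
\]
with $w(0)=+\infty$. The letters $c$ and $C$ denote positive constants
that may change from line to line and do not depend on $n$ or $z$.
Estimates involving $n$ are asserted for all sufficiently large $n$.

We use two standard estimates in an angle $V$ of opening $\pi/k$, where
$k\geq1/2$. Both are obtained by mapping $V$ onto a half-plane by a branch
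of $z^k$. First, if $u$ is positive and harmonic in $V$, then Harnack's
inequality gives
\begin{equation}\label{eq:harnack}
 u(z)\geq c\min\{|z/z'|,|z'/z|\}^k\,u(z')
\end{equation}
for $z,z'\in V$ whose arguments stay a fixed distance from the sides of
$V$. Second, let $u$ be subharmonic in $V\cap\{s<|z|<t\}$ and continuous
on its closure. Suppose that $u\leq0$ on the radial sides, $u\leq B_1$ on
$|z|=s$, and $u\leq B_2$ on $|z|=t$, where $B_1,B_2\geq0$. Then
\begin{equation}\label{eq:two-constants}
 u(z)\leq\frac4\pi\left\{B_1\left(\frac s{|z|}\right)^k
 +B_2\left(\frac{|z|}t\right)^k\right\}.
\end{equation}
Indeed, in a half of the unit disc the harmonic measure of the semicircle
at $\zeta$ is at most $(4/\pi)\arctan|\zeta|$. The case $s=0$ is allowed
in \eqref{eq:two-constants}.

For a positive integer $n$, define
\[
 m_n=n^{1/\alpha},\qquad x_n=m_n^{-1/\kappa},\qquad y_n=n^{1/\kappa},
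 \qquad v_n(z)=\min\{m_n,w(z)\}.
\]
Then $1/n\leq x_n\leq y_n\leq n$, and \eqref{eq:constants} gives
\begin{equation}\label{eq:balance}
 m_nx_n^\kappa=1,\qquad ny_n^{-\kappa}=1,\qquad
 n(x_n/y_n)^\sigma=m_n.
\end{equation}
Consider the union of two segments
\[
 \Gamma_n=[x_n\omega,y_n\omega]\cup
 [x_n\overline\omega,y_n\overline\omega].
\]
Let $u_n$ be $2n$ times the Green function of $\Chat\setminus\Gamma_n$
with pole at infinity, extended by zero to $\Gamma_n$. This function is
continuous and subharmonic in $\C$, and positive and harmonic off
$\Gamma_n$. Its Riesz measure $\mu_n$ has no atoms, is symmetric in the
real axis, and has mass $n$ on each segment. Moreover,
\begin{equation}\label{eq:potential}
 u_n(z)-u_n(0)=\int\log\left|1-\frac z\zeta\right|\dd\mu_n(\zeta).
\end{equation}

\begin{lemma}\label{lem:green}
We have
\begin{equation}\label{eq:green-lower}
 u_n\geq cv_n\quad\text{on }X,\qquad u_n\geq cm_n\quad\text{on }Y,
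\end{equation}
and
\begin{equation}\label{eq:green-upper}
 u_n(0)\leq Cm_n,\qquad
 u_n\leq Cw\quad\text{on }S(\delta)\cap\{x_n<|z|<y_n\}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$. Since $\Gamma\subset\overline{\Delta(0,y)}$, we
have $u(z)\geq2n\log(|z|/y)$. Hence $u\geq n\geq m$ for $|z|\geq2y$.
Apply \eqref{eq:harnack} in the exterior angle with $z'=-2y$. By
\eqref{eq:balance},
\[
 u(z)\geq cn(x/y)^\sigma=cm
 \qquad(z\in Y,\ x/2\leq|z|\leq2y).
\]
Harnack's inequality in $\Delta(0,x)$ now gives $u\geq cm$ for
$|z|\leq x/2$. For $z\in X$ with $x/2\leq|z|\leq2y$, apply
\eqref{eq:harnack} in $S(\delta)$, first with $z'=2y$ and then with
$z'=x/2$. This yields
\[
 u(z)\geq cn(|z|/y)^\kappa=c|z|^\kappa,\qquad
 u(z)\geq cm(x/|z|)^\kappa=c|z|^{-\kappa},
\]
and \eqref{eq:green-lower} follows.

The function $B(r)=\max_{|z|=r}u(z)$ is nondecreasing. Comparison with the
Green function of the complement of $[y\omega/2,y\omega]$ gives
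$B(y)\leq Cn$. Apply \eqref{eq:two-constants} in both angles, with $s=x$
and $t=y$. Since $\kappa>\sigma>1/2$,
\[
 B(x)\leq B(9x)
 \leq\frac4\pi\left\{\frac{B(x)}3+B(y)\left(\frac{9x}y\right)^\sigma\right\}
 \leq\frac12B(x)+Cm.
\]
Thus $u(0)\leq B(x)\leq Cm$. A further application of
\eqref{eq:two-constants} in $S(\delta)$ gives
$u(z)\leq Cm(x/|z|)^\kappa+Cn(|z|/y)^\kappa=Cw(z)$.
\end{proof}

We replace $\mu_n$ by unit masses, following a classical method; compare
\cite[Chapter~10]{Hayman1989}. Put $\nu_n(t)=\mu_n([x_n\omega,t\omega])$
for $x_n\leq t\leq y_n$. For $1\leq j\leq n$, let $t_{n,j}$ be the least
$t$ with $\nu_n(t)=j$, and define
\begin{equation}\label{eq:P}
 P_n(z)=\prod_{j=1}^n\left(1-\frac z{t_{n,j}\omega}\right)
 \left(1-\frac z{t_{n,j}\overline\omega}\right).
\end{equation}

\begin{lemma}\label{lem:discrete}
There are functions $H_n$, holomorphic in $\C\setminus\Gamma_n$, such that
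\begin{equation}\label{eq:logP}
 \log|P_n|=u_n-u_n(0)+\re H_n.
\end{equation}
On $Y$, and on $\overline{S(\delta')}$ for each fixed $\delta'<\delta$,
they satisfy
\begin{equation}\label{eq:H}
 |H_n(z)|\leq C\log n,\qquad |zH_n'(z)|\leq C.
\end{equation}
The number of zeros of $P_n$ in any fixed neighborhood of $\omega$ tends
to infinity with $n$.
\end{lemma}

\begin{proof}
The counting function of the points $t_{n,j}$ is $\lfloor\nu_n\rfloor$,
and $\nu_n-\lfloor\nu_n\rfloor$ vanishes at $x_n$ and $y_n$. Subtracting
\eqref{eq:potential} from $\log|P_n|$ and integrating by parts, we obtain
\eqref{eq:logP} with
\[
 H_n(z)=\sum_{\xi\in\{\omega,\overline\omega\}}\int_{x_n}^{y_n}
 \bigl(\nu_n(t)-\lfloor\nu_n(t)\rfloor\bigr)\frac{z}{t(t\xi-z)}\dd t.
\]
On the sets in question, $|t\xi-z|\geq c(t+|z|)$. Therefore
\[
 |H_n(z)|\leq C\int_{x_n}^{y_n}\frac{\dd t}t\leq C\log n,\qquad
 |zH_n'(z)|\leq C\int_{x_n}^{y_n}\frac{|z|\dd t}{(t+|z|)^2}\leq C.
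\]

Fix a small $\eta>0$ and a point $z_1\in S(\delta)$ with
$|z_1-\omega|<\eta$, and put $U=\Delta(z_1,2\eta)$. The circle
$\partial U$ contains a closed arc in the exterior angle. By
\eqref{eq:harnack} and \eqref{eq:green-lower}, $u_n\to+\infty$ uniformly
on this arc. Since $u_n\geq0$ and $u_n(z_1)$ is bounded, Jensen's formula
gives
\[
 \int_U\log\frac{2\eta}{|\zeta-z_1|}\dd\mu_n(\zeta)
 =\frac1{2\pi}\int_0^{2\pi}u_n(z_1+2\eta e^{i\theta})\dd\theta-u_n(z_1)
 \longrightarrow+\infty.
\]
The integrand on the left is bounded on $\Gamma_n\cap U$ independently of
$n$, so $\mu_n(U)\to+\infty$. The set $\Gamma_n\cap U$ is one segment, and
it contains at least $\mu_n(U)-1$ zeros of $P_n$.
\end{proof}

We record three consequences of these lemmas. Since $\log n=o(m_n)$,
\begin{equation}\label{eq:P-Y}
 \log\left|\frac{P_n(z)}{P_n(z')}\right|\geq cm_n
 \qquad(z\in Y,\ z'\in X,\ |z'|=1)
\end{equation}
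and
\begin{equation}\label{eq:P-one}
 cm_n\leq-\log|P_n(1)|\leq Cm_n.
\end{equation}
Also, $v_n\geq2$ and
\begin{equation}\label{eq:logv}
 \min\bigl\{\log n,\ 1+\bigl|\log|z|\bigr|\bigr\}\leq C\log v_n(z).
\end{equation}
By \eqref{eq:H}, a constant multiple of the left-hand side bounds
$|H_n(z)-H_n(1)|$ on $X\setminus\{0\}$. Hence
\begin{equation}\label{eq:P-X}
 \log\left|\frac{P_n(z)}{P_n(1)}\right|\geq cv_n(z)-C\log v_n(z)
 \qquad(z\in X\setminus\{0\}).
\end{equation}

We now choose the scale at which the smallness of $P_n(1)$ compensates for
the growth of a given polynomial.

\begin{proposition}\label{prop:scale}
Let $p$ be a nonconstant polynomial and let $\varrho>0$. There are numbers
$\lambda_n$ with $cm_n\leq\log\lambda_n\leq Cm_n$ such that the
polynomials $F_n(z)=p(\lambda_nz)P_n(z)$ satisfy
\begin{alignat}{2}
 |F_n(z)|&\geq\varrho e^{cv_n(z)}
   &\qquad&(z\in X,\ |z|\geq n^{-3}),\label{eq:F-X}\\
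 |F_n(z)|&\geq e^{cm_n}
   &&(z\in Y,\ |z|\geq n^{-3}),\label{eq:F-Y}\\
 |F_n(z)|&\geq\tfrac12|p(\lambda_nz)|
   &&(|z|\leq n^{-3}).\label{eq:F-zero}
\end{alignat}
A subsequence of $(F_n)$ converges locally uniformly in $S(\delta)$ to
$F=\varrho e^L$, where $L$ is holomorphic and
\begin{equation}\label{eq:L}
 cw\leq\re L\leq|L|\leq Cw\qquad\text{on }X\setminus\{0\}.
\end{equation}
The constants may depend on $\delta$, $p$, and $\varrho$.
\end{proposition}

\begin{proof}
Let $c_Nz^N$ be the leading term of $p$. For a real constant $B$ to be
chosen, define $\lambda_n>0$ by
\[
 |c_N|\lambda_n^N|P_n(1)|=e^B.
\]
The bounds for $\log\lambda_n$ follow from \eqref{eq:P-one}. In
particular, $\lambda_nn^{-3}\to\infty$. Uniformly for $|z|\geq n^{-3}$, we
therefore have
\[
 \log|F_n(z)|=B+N\log|z|+\log\left|\frac{P_n(z)}{P_n(1)}\right|+o(1).
\]
In this range, $\log|z|\geq-3\log n$. Thus \eqref{eq:P-Y} gives
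\eqref{eq:F-Y}, and \eqref{eq:logv} gives $N\log|z|\geq-C\log v_n(z)$. If
in addition $z\in X$, then \eqref{eq:P-X} yields
\[
 \log|F_n(z)|\geq B+cv_n(z)-C\log v_n(z)\geq B+\frac c2v_n(z)-C',
\]
where $c$ and $C'$ do not depend on $B$. The choice $B=C'+\log\varrho$
proves \eqref{eq:F-X}. For $|z|\leq n^{-3}$, we have
$|P_n(z)-1|\leq(1+n^{-2})^{2n}-1\to0$, which proves \eqref{eq:F-zero}.

The function $F_n$ has no zeros in the simply connected domain
$S(\delta)\cap\{|z|>n^{-3}\}$, and $|F_n(1)|\to e^B$. Choose branches of
$\log F_n$ there that are bounded at $1$. By \eqref{eq:logP},
\[
 \frac{zF_n'(z)}{F_n(z)}
 =\frac{\lambda_nzp'(\lambda_nz)}{p(\lambda_nz)}
 +2z\frac{\partial u_n}{\partial z}(z)+zH_n'(z).
\]
The first term tends to $N$ locally uniformly. Since $u_n$ is positive and
harmonic in $S(\delta)$, the second term has modulus at most $Cu_n(z)$ in
each smaller angle $S(\delta')$. By \eqref{eq:green-upper} and
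\eqref{eq:H}, the functions $\log F_n$ are locally uniformly bounded. A
subsequence converges to a function $\log\varrho+L$, and
$|zL'(z)|\leq Cw(z)$ on $X\setminus\{0\}$. Integration from $1$, along the
unit circle and then along a ray, gives $|L|\leq Cw$. The lower bound in
\eqref{eq:L} follows from \eqref{eq:F-X}.
\end{proof}

\section{Conformal mapping and rational approximation}
\label{sec:approximation}

We keep the notation of Section~\ref{sec:polynomials}. The zeros of $P_n$
that accumulate at $\omega$ and $\overline\omega$ can cancel the poles of
a rational function. This will allow us to modify $F_n$ by rational
approximation and still obtain a polynomial. We need the following
combination of Mergelyan's theorem on rational approximation with Runge's
theorem; see \cite[Chapter~II]{Gamelin1969}.

\begin{theorem}[Mergelyan]\label{thm:mergelyan}
Let $Z\subsetneq\Chat$ be a compact set whose complement has finitely many
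components, and choose one point in each component. Every continuous
function $Z\to\C$ that is holomorphic in the interior of $Z$ is a uniform
limit on $Z$ of rational functions with poles only at the chosen points.
\end{theorem}

Rouch\'e's theorem will be used in the following form.

\begin{lemma}\label{lem:rouche}
Let $g$ be nonconstant and holomorphic in a domain $V$, and let
$T\subseteq g(V)$ be compact. There are a compact set $V_0\subset V$ and
$\eta>0$ such that $T\subseteq h(V_0)$ whenever $h$ is holomorphic in $V$
and $|h-g|\leq\eta$ on $V_0$.
\end{lemma}

\begin{proof}
For $a\in T$, choose a closed disc in $V$, centred at an $a$-point of $g$,
on whose boundary $|g-a|\geq2\eta_a>0$. If $|h-g|\leq\eta_a$ on this disc,
then $h$ assumes every value of $\Delta(a,\eta_a)$ in it. Finitely many of
the discs $\Delta(a,\eta_a)$ cover $T$.
\end{proof}

We say that a sequence of polynomials $(Q_n)$ has \emph{exponent}
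$\beta\geq0$ if there are numbers $s_n\to\infty$ such that
\begin{equation}\label{eq:exponent}
 Q_n(0)=1,\qquad Q_n\text{ has no zeros in }\Delta(0,s_n),\qquad
 \deg Q_n=O\bigl((\log s_n)^\beta\bigr).
\end{equation}
A sequence $(q_n)$ \emph{escapes on} a set $Z\subseteq\C$ if, for each
$B>0$, there is $R$ such that $|q_n|>B$ on $Z\cap\{|z|\geq R\}$ for all
large $n$.

\begin{proposition}\label{prop:insertion}
Let $K\subset\C$ be a nonempty compact set with connected complement, let
$A\subseteq S(\delta/4)$ be an angle, and let $a\in\C\setminus K$. There
is a closed disc $T$ of positive radius, centred at $a$, with the
following property. For every nonconstant polynomial $p$, there are
$b\in\C$ and a sequence $(Q_n)$ of exponent $\alpha$ such that the
polynomials
\begin{equation}\label{eq:q}
 q_n=b+(p-b)Q_n
\end{equation}
satisfy the following conditions.
\begin{enumerate}
\item The sequence $(q_n)$ escapes on $Y$.
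\item There is $R$ such that $q_n$ omits $K$ on $X\cap\{|z|\geq R\}$ for
all large $n$.
\item For each $R$, we have $T\subseteq q_n(A\cap\{|z|>R\})$ for all large
$n$.
\end{enumerate}
If $K$ is a single point, then the exponent $\alpha$ can be replaced by
$1$.
\end{proposition}

\begin{proof}
We first prove the general assertion, with $b=0$. Join $a$ to $\infty$ by
a simple polygonal arc in $\Chat\setminus K$, and let
$\Omega\subseteq\Chat\setminus K$ be a Jordan domain containing this arc.
For a suitable $\varrho>0$, there is a conformal map
\[
 \psi\colon\{|\zeta|>\varrho\}\cup\{\infty\}\longrightarrow\Omega,
 \qquad \psi(\zeta)/\zeta\to1\quad(\zeta\to\infty).
\]
On $X\setminus\{0\}$, we have $|\arg z^{3\kappa}|\leq3\pi/8$. For real
$\gamma$, the function
\[
 G(z)=\psi\bigl(\varrho\exp(z^{3\kappa}+i\gamma)\bigr)
\]
is therefore holomorphic and nonconstant in $S(\delta/4)$. Since
$\re z^{3\kappa}$ takes all positive values in $A$, we can choose $\gamma$
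so that $a\in G(A)$. Let $T\subset G(A)$ be a closed disc centred at $a$.
These choices do not involve $p$.

Given $p$, apply Proposition~\ref{prop:scale} with this $\varrho$, and
restrict $n$ to the subsequence on which $F_n\to F=\varrho e^L$. For
$\tau>0$, define on $X\setminus\{0\}$
\[
 W_\tau(z)=(\tau z)^{3\kappa}+(\tau/z)^{3\kappa}+i\gamma,\qquad
 L_\tau=\left(\frac1L+\frac1{W_\tau}\right)^{-1},\qquad
 g_\tau=\psi\bigl(\varrho e^{L_\tau}\bigr).
\]
We have $\re L>0$ and $\re W_\tau\geq c_\tau w^3$ for some $c_\tau>0$.
Hence $\re L_\tau>0$, so $g_\tau$ is well defined and omits $K$. By
\eqref{eq:L}, for fixed $\tau$,
\[
 L-L_\tau=\frac{L^2}{L+W_\tau}=O(1/w).
\]
It follows that
\begin{equation}\label{eq:ends}
 F(z)\to\infty,\qquad \frac{g_\tau(z)}{F(z)}\to1
 \qquad(z\to0\text{ or }z\to\infty,\ z\in X).
\end{equation}
As $\tau\to0$, we have $L(z/\tau)\to\infty$ and
$W_\tau(z/\tau)\to z^{3\kappa}+i\gamma$ locally uniformly in
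$S(\delta/4)$. Thus $g_\tau(z/\tau)\to G(z)$ locally uniformly. Since $A$
is invariant under dilations, Lemma~\ref{lem:rouche} allows us to fix
$\tau$ so that $g=g_\tau$ satisfies $T\subseteq g(A)$.

Let $Z=X\cup Y\cup\{\infty\}$. Its complement in $\Chat$ consists of two
angles, one containing $\omega$ and the other $\overline\omega$. Put
$h=g/F$ on $X\setminus\{0\}$ and $h=1$ on $Y\cup\{\infty\}$. By
\eqref{eq:ends}, $h$ is continuous on $Z$, and it is holomorphic in the
interior. For each $\eta>0$, Theorem~\ref{thm:mergelyan} gives a rational
function $\Phi$, with poles only at $\omega$ and $\overline\omega$, such
that
\[
 |\Phi-h|<\eta\quad\text{on }Z,\qquad \Phi(0)=1.
\]
The normalization is obtained by adding a small constant. The function
$\dist(g,K)/|F|$ is positive and continuous on $X\setminus\{0\}$, and it
tends to $1$ at $0$ and $\infty$. It therefore has a positive infimum.
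Choose $\eta<1/4$ smaller than this infimum. Since
$|F\Phi-g|<\eta|F|$, we obtain, after decreasing $\eta$ according to
Lemma~\ref{lem:rouche},
\begin{equation}\label{eq:model}
 F\Phi\text{ omits }K\text{ on }X\setminus\{0\},\qquad
 T\subseteq(F\Phi)(A).
\end{equation}

Write $\Phi(z)=U(z)(1-z/\omega)^{-k}(1-z/\overline\omega)^{-k}$, where $U$
is a polynomial of degree at most $2k$ with $U(0)=1$. By
Lemma~\ref{lem:discrete}, $P_n$ has distinct zeros
$\zeta_{n,1},\ldots,\zeta_{n,k}$ that tend to $\omega$. Set
\[
 \Phi_n(z)=U(z)\prod_{j=1}^k\left(1-\frac z{\zeta_{n,j}}\right)^{-1}
 \left(1-\frac z{\overline{\zeta_{n,j}}}\right)^{-1},\qquad
 Q_n(z)=(P_n\Phi_n)(z/\lambda_n).
\]
Then $\Phi_n\to\Phi$ uniformly on $Z$. The function $Q_n$ is a polynomial
of degree at most $2n=2m_n^\alpha$, and $Q_n(0)=1$. For large $n$, its
zeros have modulus at least $s_n=\lambda_nx_n$, and $\log s_n\geq cm_n$.
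Thus $(Q_n)$ has exponent $\alpha$. For $q_n=pQ_n$, we have
\[
 q_n(\lambda_nz)=F_n(z)\Phi_n(z).
\]

On $Y$, we have $|\Phi_n|>1/2$ for large $n$. Hence \eqref{eq:F-Y} and
\eqref{eq:F-zero} give $|q_n|\geq\min\{e^{cm_n}/2,|p|/4\}$ on $Y$. This
proves (i).

To prove (ii), choose $B$ with $K\subset\Delta(0,B)$. Choose $t>1$ so
large that $|h-1|<1/4$ and $\varrho e^{cw}>3B$ on
\[
 X'=\{z\in X:|z|<1/t\text{ or }|z|>t\},
\]
where $c$ is the constant in \eqref{eq:F-X}. For large $n$, we have
$|\Phi_n|>1/3$ on $X'$. If $z\in X'$ and $|z|\geq n^{-3}$, then
\eqref{eq:F-X} gives $|q_n(\lambda_nz)|>B$. If $z\in X'$ and
$|z|\leq n^{-3}$, then $|q_n(\lambda_nz)|\geq|p(\lambda_nz)|/6$. This
exceeds $B$ when $|\lambda_nz|\geq R$, where $R$ depends only on $p$ and
$B$. On the compact set $X\setminus X'$, the functions $F_n\Phi_n$
converge uniformly to $F\Phi$. By \eqref{eq:model}, they omit $K$ there
for large $n$. This proves (ii).

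By \eqref{eq:model} and Lemma~\ref{lem:rouche}, there is a compact set
$V_0\subset A$ with $T\subseteq q_n(\lambda_nV_0)$ for large $n$. Since
$0\notin V_0$ and $\lambda_n\to\infty$, this proves (iii).

It remains to obtain exponent $1$ when $K=\{b\}$. Subtracting $b$ from $p$
and $a$, we may assume that $b=0$. Let $T$ be any closed disc centred at
$a$ that does not contain $0$. By \eqref{eq:P-Y}, we can fix one
polynomial $P=P_{n_0}$ and a point $z_1\in A$ such that
\[
 0<|P(z_1)|<\mu:=\inf_Y|P|\leq1.
\]
Moving $z_1$ slightly, we also arrange that $P'(z_1)\ne0$. With $c_Nz^N$
the leading term of $p$, we now put
\[
 \lambda_n=|P(z_1)|^{-n/N},\qquad Q_n(z)=P(z/\lambda_n)^n.
\]
This sequence has exponent $1$. Condition (ii) holds because $P$ has no
zeros in $X$. For $|z|\leq\lambda_nn^{-2}$, we have $Q_n(z)=1+O(1/n)$. At
the remaining points of $Y$,
\[
 |q_n(z)|\geq c(\lambda_nn^{-2})^N\mu^n
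 =cn^{-2N}\bigl(\mu/|P(z_1)|\bigr)^n\longrightarrow+\infty.
\]
This proves (i). Finally, locally uniformly for $\zeta\in\C$,
\[
 q_n\bigl(\lambda_n(z_1+\zeta/n)\bigr)
 =(1+o(1))\,c_Nz_1^N\left(\frac{P(z_1)}{|P(z_1)|}\right)^n
 \exp\left(\frac{P'(z_1)}{P(z_1)}\zeta\right).
\]
Along a subsequence, these functions converge to a function whose range is
$\C\setminus\{0\}$. Lemma~\ref{lem:rouche} gives (iii) for this
subsequence.
\end{proof}

The next lemma shows that the factors $Q_n$ have little effect on growth.
Given $\Psi\colon[e,\infty)\to[1,\infty)$, write
\[
 \|q\|=\sup_{r\geq e}\frac{\log^+M(r,q)}{\Psi(r)}.
\]

\begin{lemma}\label{lem:growth}
Let $(Q_n)$ have exponent $\beta$, and suppose that
$\Psi(r)/(\log r)^{1+\beta}\to+\infty$. Let $p$ be a polynomial, let
$b\in\C$, and define $q_n$ by \eqref{eq:q}. Then $q_n\to p$ locally
uniformly, and $\limsup\|q_n\|\leq\|p\|$.
\end{lemma}

\begin{proof}
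Put $d_n=\deg Q_n$. By \eqref{eq:exponent},
$|Q_n(z)-1|\leq(1+|z|/s_n)^{d_n}-1$, and this tends to zero uniformly for
$|z|\leq\sqrt{s_n}$. For $r\geq\sqrt{s_n}$,
\[
 \log M(r,Q_n)\leq d_n\log(1+r)\leq C(\log r)^{1+\beta}.
\]
Hence $q_n\to p$ locally uniformly and $\|Q_n\|\to0$. Since
$M(r,Q_n)\geq1$,
\[
 \log^+M(r,q_n)\leq\log^+M(r,p)+\log M(r,Q_n)+\log(1+2|b|).
\]
Use this inequality for $r\geq r_1$ and uniform convergence for
$r\leq r_1$. Letting $n\to\infty$ and then $r_1\to\infty$ completes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Call an angle rational if the arguments of its sides are rational
multiples of $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is nonconstant and entire, then
\[
 D(f)=\bigcap_{A\text{ rational}}\ \bigcap_{k\geq1}
 f\bigl(A\cap\{|z|>k\}\bigr).
\]
Each set on the right is a domain, so (i) implies (ii).

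Let $V$ be a domain. Cover the plane by countably many closed squares $J$,
none of which contains $V$. The complement of the compact set
$J\setminus V$ is $V\cup(\C\setminus J)$. It is connected, being the union
of two connected sets that meet. Since the sets $J\setminus V$ cover
$\C\setminus V$, (ii) implies (iii).

Now suppose that $\C\setminus E=\bigcup_jK_j$, where the $K_j$ are
nonempty compact sets with connected complement. The list
$K_1,K_2,\ldots$ may be finite or empty, and conditions involving $j$
refer only to the indices that occur. We first construct $f$ with
$D(f)=E$ and \eqref{eq:growth}.

Put $\Psi(r)=(\log r)^{2+\eps}$, and choose $0<\delta_*<\pi/6$ so that
$\pi/(\pi-2\delta_*)<1+\eps$. Choose $\theta_j$ and $\delta_j>0$ so that
the angles $e^{i\theta_j}S(2\delta_j)$ are pairwise disjoint and lie in
$S(\delta_*)$. Put
\[
 S_j=e^{i\theta_j}S(\delta_j/4),\qquad X_j=\overline{S_j}.
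\]
After a rotation, Proposition~\ref{prop:insertion} applies to $S_j$ and
$K_j$, with an exponent less than $1+\eps$. The corresponding set $Y$
contains $X_i$ for every $i\ne j$.

We form a countable family of pairs $(A,T)$ of two kinds. For each $j$ and
each rational angle $A\subseteq S_j$, Proposition~\ref{prop:insertion}
assigns a disc $T$ to every point of $\C\setminus K_j$. Select countably
many of these discs that cover $\C\setminus K_j$. This gives the pairs of
the first kind. In a pair of the second kind, $A$ is a rational angle
disjoint from all the $S_j$, and $T=\overline{\Delta(0,l)}$ for a positive
integer $l$. Arrange the pairs in a sequence $(A_k,T_k)$, $k\geq1$, in
which each pair occurs infinitely often.

Let $p_1(z)=z$ and $\eta_1=1$, fix $C_0>\|p_1\|$, and choose $R_1\geq1$
with $K_1\subset\Delta(0,R_1)$. We construct nonconstant polynomials
$p_k$, increasing radii $R_k\geq k$, and numbers $\eta_k>0$ with the
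following properties.
\begin{enumerate}[label=(\alph*)]
\item $\|p_k\|<C_0$.
\item For $j\leq k$, the polynomial $p_k$ omits $K_j$ on
$X_j\cap\{|z|\geq R_j\}$.
\item $|p_{k+1}-p_k|<\eta_k/2$ for $|z|\leq R_k$, and
$\eta_{k+1}\leq\eta_k/2$.
\item If $h$ is entire and $|h-p_{k+1}|\leq\eta_{k+1}$ for
$|z|\leq R_{k+1}$, then $T_k\subseteq h(A_k\cap\{|z|>k\})$.
\end{enumerate}

Suppose that $p=p_k$, $R_k$, and $\eta_k$ have been chosen. If $(A_k,T_k)$
is of the first kind, let $(q_n)$ be the sequence given by
Proposition~\ref{prop:insertion}. If it is of the second kind, choose a
closed disc $\overline{\Delta(\xi,s)}\subset A_k$ with $|\xi|=1$, and put
\[
 Q_n(z)=1-\frac z{n\xi},\qquad q_n=pQ_n.
\]
In this case $(Q_n)$ has exponent $0$, and $|q_n|\geq s|p|$ outside
$\Delta(n\xi,ns)$. Thus $(q_n)$ escapes on $\C\setminus A_k$, which
contains every $X_j$. The minimum of $|q_n|$ on $\partial\Delta(n\xi,ns)$
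tends to infinity, and $q_n(n\xi)=0$. By Rouch\'e's theorem, $q_n$ assumes
every value of $T_k$ in $\Delta(n\xi,ns)$ for large $n$.

In both cases, therefore,
\begin{equation}\label{eq:cover}
 T_k\subseteq q_n\bigl(A_k\cap\{|z|>k\}\bigr)
\end{equation}
for large $n$. By Lemma~\ref{lem:growth}, $q_n\to p$ locally uniformly,
and $\|q_n\|<C_0$ for large $n$.

Fix $j\leq k$. There is $R$ such that $q_n$ omits $K_j$ on
$X_j\cap\{|z|\geq R\}$ for large $n$. If $A_k\subseteq S_j$, this is
Proposition~\ref{prop:insertion}(ii). Otherwise it holds because $(q_n)$
escapes on $X_j$. On the compact set $X_j\cap\{R_j\leq|z|\leq R\}$, the
values of $p$ have positive distance from $K_j$. Hence $q_n$ omits $K_j$
on all of $X_j\cap\{|z|\geq R_j\}$ for large $n$.

Take $p_{k+1}=q_n$ with $n$ so large that all these conclusions and the
first inequality in (c) hold. By \eqref{eq:cover} and
Lemma~\ref{lem:rouche}, condition (d) holds if $\eta_{k+1}\leq\eta_k/2$ is
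small and $R_{k+1}\geq R_k+1$ is large. We enlarge $R_{k+1}$ so that
$p_{k+1}$ omits $K_{k+1}$ for $|z|\geq R_{k+1}$. This completes the
induction.

By (c), the polynomials $p_k$ converge locally uniformly to an entire
function $f$, and
\begin{equation}\label{eq:limit}
 |f(z)-p_k(z)|\leq\eta_k\leq1\qquad(|z|\leq R_k).
\end{equation}
By (a), $\|f\|\leq C_0$, which gives \eqref{eq:growth}. By (d), for each
pair $(A,T)$ in our family, $f$ assumes every value of $T$ at arbitrarily
distant points of $A$. Pairs of the second kind exist, so $f$ is
transcendental. Every angle contains a rational angle that either lies in
some $S_j$ or is disjoint from all of them. In the first case $f$ assumes
there every value of $\C\setminus K_j$ infinitely often, and in the second
case every complex value. Thus $E\subseteq D(f)$. On the other hand, (b)
and Hurwitz's theorem show that $f$ omits $K_j$ in
$S_j\cap\{|z|>R_j\}$. Hence $D(f)=E$.

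To obtain a prescribed positive order, we insert one more factor at each
step. Let $q$ be the polynomial $q_n$ selected above, and let $V_0$ be the
compact set that Lemma~\ref{lem:rouche} associates with \eqref{eq:cover}.
Choose $B>1$ with $K_j\subset\Delta(0,B)$ for $j\leq k$. Then choose
$R\geq R_k$ so that $V_0\subset\Delta(0,R)$ and $|q|>2B$ for $|z|\geq R$.
Suppose that $Q$ is a polynomial with $|Q|\geq1/2$ on
$\overline{S(\delta_*)}$ that is sufficiently close to $1$ on
$\overline{\Delta(0,R)}$. Then $p_{k+1}=qQ$ still satisfies (b) for
$j\leq k$, the first inequality in (c), and \eqref{eq:cover}. We can
therefore choose $R_{k+1}$ and $\eta_{k+1}$ as before, and the limit
function again satisfies $D(f)=E$.

For $0<\rho<\infty$, fix an integer $l>\rho$. Carry out the construction
with $\Psi(r)=r^\rho\log r$ and with $\delta_*<\pi/(2l)$, and take
\[
 Q(z)=\bigl(1+(z/\lambda)^l\bigr)^{\lceil\lambda^\rho\rceil},
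\]
where $\lambda>R$ is large. We have $|Q|\geq1$ on
$\overline{S(\delta_*)}$, and $Q\to1$ locally uniformly as
$\lambda\to\infty$. Moreover,
\[
 \log M(r,Q)\leq2\lambda^\rho\log\bigl(1+(r/\lambda)^l\bigr)\leq Cr^\rho,
\]
with $C$ independent of $\lambda$. Hence $\|Q\|\to0$, and (a) is preserved
for large $\lambda$. Thus $f$ has order at most $\rho$. If we take
$R_{k+1}\geq\lambda$, then \eqref{eq:limit} gives
$|f(\lambda)|\geq2^{\lambda^\rho}-1$. This holds for a sequence of values
of $\lambda$ tending to infinity, so the order is exactly $\rho$.

For $\rho=+\infty$, discard condition (a). For a large integer $\lambda$,
take
\[
 Q(z)=\left(1+\frac{z^3}{\lambda^3}\right)^{\lambda^2}
 \left\{1+\frac1\lambda
 \left(\frac{\lambda-2R-z}{\lambda+z}\right)^{\lambda^2}\right\}.
\]
This is a polynomial because $\lambda+z$ divides $\lambda^3+z^3$. The
first factor has modulus at least $1$ on $\overline{S(\pi/6)}$ and tends
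to $1$ locally uniformly as $\lambda\to\infty$. The second differs from
$1$ by at most $1/\lambda$ on $\{\re z\geq-R\}$, and it exceeds
$e^{2R\lambda}/\lambda$ at $z=-2R$. For large $\lambda$, the factor $Q$
therefore has the required properties, and
$|p_{k+1}(-2R)|>1+\exp(e^{2R})$. Taking $R_{k+1}\geq2R$, we obtain
$M(2R,f)\geq\exp(e^{2R})$ for a sequence of values of $R$ tending to
infinity. Thus $f$ has infinite order.
\end{proof}

\begin{remark}\label{rem:carpet}
Let $\Sigma$ be the Sierpi\'nski carpet, and let $E$ be a set disjoint
from $\Sigma$ that contains the centre of every removed square. Then $E$
is not of the form $D(f)$. Otherwise, write $\C\setminus E=\bigcup_jK_j$
as in Theorem~\ref{thm:main}(iii). By Baire's theorem, some $K_j$ contains
a nonempty relatively open subset of $\Sigma$, and hence the boundary of a
removed square. Since $\C\setminus K_j$ is connected, $K_j$ contains the
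centre of that square, which is a contradiction. This applies both to the
open set $\C\setminus\Sigma$ and to the set of centres itself, which is
countable and consists of isolated points.
\end{remark}

\section{Proof of Theorem~\ref{thm:slow}}\label{sec:slow}

We use Schottky's theorem in the following form
\cite[Chapter~1]{Ahlfors1973}. If $g$ is holomorphic in $\Delta(0,1)$ and
omits two finite values, then
\[
 1+\log^+|g(\zeta)|\leq C\bigl(1+\log^+|g(0)|\bigr)
 \qquad(|\zeta|\leq1/2),
\]
where $C$ depends only on the two values.

\begin{lemma}\label{lem:slow}
Let $f$ be a transcendental entire function that satisfies
\eqref{eq:growth} for every $\eps>0$. If $f$ omits two finite values in
$S(\delta)\cap\{|z|>R\}$, where $0<\delta<\pi/4$, then $f(z)\to\infty$ as
$z\to\infty$ in $S(\delta/2)$.
\end{lemma}

\begin{proof}
Suppose that $z_n\in S(\delta/2)$, $r_n=|z_n|\to\infty$, and $f(z_n)$ is
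bounded. Schottky's theorem, applied along a chain of a bounded number of
discs, gives a constant $k\geq1$ such that
\[
 1+\log^+|f(tz)|\leq2^k\bigl(1+\log^+|f(z)|\bigr)
 \qquad(z\in S(\delta/2),\ |z|\geq2R,\ 1\leq t\leq2).
\]
By iteration, $\log^+|f(tz_n)|\leq C_1t^k$ for all $t\geq1$, with $C_1$
independent of $n$. Put $t_n=(\log r_n)^{1/k}$ and $B(r)=\log M(r,f)$.

The function $\log^+|f|-C_1\log r_n$ is nonpositive on the segment
$[z_n,t_nz_n]$ and is at most $B(t_nr_n)$ in $\Delta(z_n,(t_n-1)r_n)$.
Apply \eqref{eq:two-constants} to this disc slit along the segment, viewed
as part of an angle of opening $2\pi$ with vertex $z_n$. Since
$|z-z_n|\leq2r_n$ on $|z|=r_n$, we obtain
\[
 B(r_n)\leq C_1\log r_n+Ct_n^{-1/2}B(t_nr_n).
\]
As $f$ is transcendental, $B(r)/\log r\to\infty$. Consequently
$B(t_nr_n)\geq ct_n^{1/2}B(r_n)$ for large $n$. The function $B$ is convex
in $\log r$, and $t_n<r_n$, so
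\[
 B(r_n^2)\geq\frac{\log r_n}{\log t_n}\bigl(B(t_nr_n)-B(r_n)\bigr)
 \geq c\,\frac{(\log r_n)^{2+1/(2k)}}{\log\log r_n}.
\]
This contradicts \eqref{eq:growth} for $\eps<1/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
For (i), suppose that $D(f)\ne\varnothing$. Then $f$ does not tend to
infinity in any angle. By Lemma~\ref{lem:slow} and a rotation, in each
angle at most one value is assumed only finitely often. Every point of
$\C\setminus D(f)$ is such a value for some rational angle. Hence
$\C\setminus D(f)$ is countable.

For (ii), repeat the first construction of Section~\ref{sec:main}, taking
the $K_j$ to be the single points of $\C\setminus E$ and
\[
 \Psi(r)=\max\{1,\varphi(r)\}(\log r)^2.
\]
By the last assertion of Proposition~\ref{prop:insertion}, all the
sequences $(Q_n)$ in the induction can be taken to have exponent $1$ or
$0$. Lemma~\ref{lem:growth} therefore applies with this $\Psi$. The limit
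is a transcendental entire function with $D(f)=E$ and $\|f\|\leq C_0$.

For (iii), we use Hayman's theorem \cite{Hayman1960}. It states that, if
$\log M(r,f)=O((\log r)^2)$, then
$\log|f(re^{i\theta})|\sim\log M(r,f)$ as $r\to\infty$ for almost every
fixed $\theta$, and also uniformly in $\theta$ as $r\to\infty$ outside a
set of finite logarithmic measure. In particular, the minimum of $|f|$
tends to infinity on some sequence of circles $|z|=r_k$ with
$r_k\uparrow\infty$. Also, every angle contains an angle $A$ along whose
sides $f\to\infty$.

Let $a\in D(f)$ and $a'\in\C$. For large $k$, we have $|f-a|>|a-a'|$ on
the boundary of $A\cap\{r_k<|z|<r_{k+1}\}$. By Rouch\'e's theorem, $f-a$
and $f-a'$ have equally many zeros in this set. Thus $f$ assumes $a'$
infinitely often in $A$, and $D(f)=\C$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:slow} also bears on R\'enyi's companion question. For the
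function constructed in part (ii), every angle contains an angle in which
all values but at most one are assumed infinitely often. Hence every ray
is a Julia line, and the values that are exceptional at some Julia line
are exactly the points of $\C\setminus E$. Any countable set is therefore
the set of exceptional values at the Julia lines of an entire function
with $\log M(r,f)=O(\varphi(r)(\log r)^2)$, however slowly $\varphi$ tends
to infinity.
\end{remark}

\end{document}
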